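# Private Clustering in Every Normed Space

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the minimum enclosing ball problem with differential privacy when distances in $\mathbb R^d$ are measured in an arbitrary norm. In the Euclidean norm, a cluster can be located privately once it has about $\sqrt d$ points. For a general norm the known methods need about $d$ points, and in some norms even a private average needs that many.

We show that the answer is $\tilde\Theta(\sqrt d/\epsilon)$ for *every* norm. Our main tool is a polynomial time algorithm that, given $\tilde O(\sqrt d/(\alpha\epsilon))$ points in an unknown ball of radius $r$, finds the center up to distance $(2+\alpha)r$. The constant 2 is a sharp threshold: below it, some norms require $\Omega(d)$ points. This algorithm also has a version for the local model.

We then reduce the problem of locating small clusters to this task. The reduction uses no locality sensitive hashing, but is not computationally efficient. It gives constant factor approximations in every norm for minimum enclosing ball, and for $k$-median and $k$-means with additive error $\tilde O(k\sqrt d/\epsilon)$.

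# 1 Introduction

Locating a dense ball is a basic primitive of private data analysis. It is the aggregation step of the sample and aggregate framework [19], and it underlies many private clustering algorithms. The right notion of distance depends on the application: $\ell_1$ for distributions, $\ell_\infty$ for answers to queries, Schatten norms for matrices, transportation norms for spatial data. We therefore fix an arbitrary norm on $\mathbb R^d$.

**Definition 1.1** (made precise in Definition 2.1). *In the* 1-cluster *problem we are given $n$ points and a number $t\le n$. Write $r_{opt}$ for the least radius of a ball that holds $t$ of them. A $(\Delta,w)$-approximation is a ball that holds $t-\Delta$ of the points and has radius at most $w\cdot r_{opt}$.*

The Euclidean case is well understood. Nissim, Stemmer and Vadhan [21] handled clusters of size $\tilde O(\sqrt d/\epsilon)$ with $w=O(\sqrt{\log n})$. Nissim and Stemmer [20] obtained $w=O(1)$ at the price of a factor $n^{0.1}$. Ghazi, Kumar and Manurangsi [12] reached $w=1+\alpha$ without that factor. The dependence on $\sqrt d$ is necessary [22].

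Nissim and Stemmer observed that their method extends to any metric that has two ingredients, private averaging and locality sensitive hashing (LSH). Neither is available in a general norm. For example, averaging points of the $\ell_1$ unit ball amounts to releasing a histogram in total variation distance, and this needs $\Omega(d)$ points.

To our knowledge, all earlier methods that apply to every norm need at least $d$ points. These include the exponential mechanism on a net, the $K$-norm mechanism [15], and algorithms that output a point of the convex hull [3, 17]. The aggregation frameworks [2, 25] take a private averaging or masking procedure as given. Private convex optimization in general norms [13] yields $\sqrt d$ only when the norm has a strongly convex regularizer of small range.

**Averaging in every norm:** Our main contribution shows that the obstacle to averaging disappears if one accepts an error comparable to the spread of the data. For $x_1,\dots,x_n$ in the unit ball of any norm, we privately estimate their mean up to error
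$$\min_c\frac1n\sum_j\|x_j-c\|+\tilde O\Big(\frac{\sqrt d}{\epsilon n}\Big)$$
(Lemma 4.2). Consequently $\tilde O(\sqrt d/(\alpha\epsilon))$ points in a ball of radius $r$ suffice to find its center up to $(2+\alpha)r$ (Theorem 3.1). Through sample and aggregate, any estimator with a known error bound in any $d$-dimensional norm can thus be made private with $\tilde O(\sqrt d/\epsilon)$ times as many samples.

**A reduction without hashing:** Our second contribution replaces LSH by a sampling step that works in any metric space. It privately lists a center near *every* ball that holds $\tilde O(\sqrt d/\epsilon)$ points (Theorem 3.2). Table 1 compares the result with earlier work.

| | Norm | Cluster size $t$ | Radius factor $w$ | Polynomial time |
|---|---|---|---|---|
| [21] | $\ell_2$ | $\tilde O(\sqrt d/\epsilon)$ | $O(\sqrt{\log n})$ | yes |
| [20] | $\ell_2$ | $\tilde O(n^{0.1}\sqrt d/\epsilon)$ | $O(1)$ | yes |
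| [12] | $\ell_2$ | $\tilde O_\alpha(\sqrt d/\epsilon)$ | $1+\alpha$ | yes |
| Exponential mechanism | any | $\tilde O_\alpha(d/\epsilon)$ | $1+\alpha$ | no |
| This work ($t\ge0.99n$, radius given) | any | $\tilde O(\sqrt d/\epsilon)$ | $4$ | yes |
| This work | any | $\tilde O(\sqrt d/\epsilon)$ | $12$ | no |
| This work (lower bound) | every | $\tilde\Omega(\sqrt d/(w\epsilon))$ | any $w$ | – |

Table 1: Private algorithms for 1-cluster. Logarithmic factors, including those in the domain size, are omitted.

## 1.1 Lower bounds

Our bounds are tight in two ways. First, no norm is much easier than the Euclidean one: every norm requires $\tilde\Omega(\sqrt d/\epsilon)$ points for a constant factor (Theorem 8.1). Second, for every $\gamma<2$ there are norms in which finding the center up to $\gamma r$ requires $\Omega(d)$ points (Theorem 8.2). So the worst case cost of aggregation drops from $d$ to $\sqrt d$ exactly at the factor 2.

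## 1.2 Local algorithms

The averaging algorithm touches the data only through sums of bounded vectors. It therefore runs in the interactive local model, where $\tilde O(d/\epsilon^2)$ users suffice for any norm (Theorem 6.1).

## 1.3 Application to clustering

For Euclidean $k$-median and $k$-means, a constant factor approximation can be achieved with additive error $\tilde O(k\sqrt d/\epsilon)$, and the dependence on $k\sqrt d$ is optimal [7, 8, 12, 22]. For other norms, the algorithms for finite metrics [14, 16] can be run on a net, and they give $\tilde O(kd/\epsilon)$ at best. We obtain the Euclidean bound in every norm (Theorem 7.1).

# 2 Preliminaries

**Notation.** We write $\|\cdot\|$ for the given norm, $K$ for its unit ball, $B(c,r)=c+rK$, and $\|\cdot\|_*$ for the dual norm. The Euclidean norm is $|\cdot|$. The letters $G,G_0,G_1,\dots$ denote independent standard Gaussian vectors in $\mathbb R^d$, and $C$ denotes universal constants. Throughout, $0<\epsilon\le1$, $0<\beta,\delta\le1/2$, and
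$$\Lambda=\ln\big(2nd/(\beta\delta)\big).$$
Databases are *neighboring* if they differ in one entry.

## 2.1 1-cluster

Without a bound on the range of the radius, 1-cluster cannot be solved privately [21]. We therefore use a finite domain $X\subset\mathbb R^d$. Its *aspect ratio* $\Gamma$ is the ratio of the largest to the smallest nonzero distance in $X$.

**Definition 2.1.** *An algorithm solves $(X,n,t)$ with parameters $(\Delta,w,\beta)$ if on every $S\in X^n$, with probability at least $1-\beta$, it returns a ball of radius at most $w\cdot r_{opt}$ that holds at least $t-\Delta$ points of $S$.*

When the radius is given, our algorithms work over all of $\mathbb R^d$.

## 2.2 Preliminaries from differential privacy

An algorithm $M$ is *$(\epsilon,\delta)$-differentially private* if $\Pr[M(S)\in E]\le e^\epsilon\Pr[M(S')\in E]+\delta$ for all neighboring $S,S'$ and all events $E$. We use zero-concentrated privacy (zCDP) only through the following facts.

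**Theorem 2.2** ([5]). *Adding $N(0,\sigma^2I)$ to a function of Euclidean sensitivity $s$ is $s^2/(2\sigma^2)$-zCDP. These parameters add under adaptive composition. A $\kappa$-zCDP algorithm is $(\kappa+2\sqrt{\kappa\ln(1/\delta)},\delta)$-differentially private.*

We also use basic composition, the Laplace mechanism, and the following standard tools.

**Theorem 2.3** (see [9, 26]).

1. *(Advanced composition.) Any $k$ adaptive uses of $\big(\epsilon/(C\sqrt{k\ln(2/\delta)}),\ \delta/(2k)\big)$-private algorithms are together $(\epsilon,\delta)$-private.*
2. *(Stability based histogram.) Fix a partition of the domain, and let $n\ge\frac C\epsilon\ln\frac n{\beta\delta}$. There is an $(\epsilon,\delta)$-private algorithm that, if some cell holds $n/3$ of the points, returns with probability $1-\beta$ a cell holding at least $n/12$ of them.*
3. *(`AboveThreshold`.) Given $k$ queries of sensitivity 1 and a threshold, there is an $(\epsilon,0)$-private algorithm that stops at the first query above the threshold. With probability $1-\beta$, all of its comparisons are correct up to $\frac8\epsilon\ln\frac{2k}\beta$.*
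4. *(Exponential mechanism.) Given $N$ candidates with scores of sensitivity $s$, there is an $(\epsilon,0)$-private algorithm that, with probability $1-\beta$, picks one within $\frac{2s}\epsilon\ln\frac N\beta$ of the best.*

## 2.3 Preliminaries from convex geometry

We need one classical result, the $MM^*$ estimate of Figiel and Tomczak-Jaegermann [11] and Pisier.

**Theorem 2.4** (see [23, Chapters 2 and 3]). *For every norm on $\mathbb R^d$ there is a linear change of coordinates after which*
$$\mathbb E\|G\|\le W\quad\text{and}\quad\mathbb E\|G\|_*\le W,\qquad\text{where } 1\le W=C\sqrt{d\ln(2d)}.$$

The usual statement bounds the product of the two expectations, and a rescaling makes them equal. These coordinates depend only on the norm, and we work in them from now on. For $\ell_p$ and Schatten norms they are the standard coordinates, up to scale.

Since $\mathbb E|\langle v,G\rangle|=\sqrt{2/\pi}\,|v|$, every vector in $K$ or in the dual unit ball has Euclidean length at most $2W$. Together with Gaussian concentration this gives
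$$|v|\le2W\|v\|,\qquad\|v\|\le2W|v|,\qquad\Pr\big[\|G\|>5W\sqrt{\ln(2/\beta)}\big]\le\beta.\tag{1}$$

# 3 Our Algorithms

This section explains the ideas and states the main theorems. The proofs follow in Sections 4 and 5.

Suppose first that almost all of the points lie in one ball. Two norms show what can be done. In $\ell_\infty$ one adds Gaussian noise to the *mean*. This works because, on the right scale, the points are short in Euclidean length and the noise is small in the norm. In $\ell_1$ the mean is out of reach, but one can find a *median* by adding Gaussian noise to gradients. This works because the gradients are short in Euclidean length and the noise is small in the dual norm.

Theorem 2.4 makes the noise small in both senses at once. The difficulty is that in a general norm neither the points nor the gradients are short. We handle this with the auxiliary norm
$$N(v)=\min_{z\in\mathbb R^d}\big(\|v-z\|+|z|\big),\tag{2}$$
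which is the $K$-functional of interpolation theory. Its gradients are short, so we can privately find a median $y$ with respect to $N$. The minimizer in (2) then splits each $x_j-y$ into two parts. One part is short, so we can average it privately. The other part is discarded. Its average norm is at most the value of the median, and hence at most the spread of the data.

**Theorem 3.1** (Aggregation). *Fix any norm on $\mathbb R^d$, a radius $r>0$, and $0<\alpha\le1$. Suppose that*
$$n\ge C\sqrt d\,\Lambda^{5/2}/(\alpha\epsilon).$$
*There is an $(\epsilon,\delta)$-differentially private algorithm with the following guarantee. If at most $\alpha n/100$ input points lie outside a ball $B(c,r)$, then with probability at least $1-\beta$ its output $y$ satisfies $\|y-c\|\le(2+\alpha)r$. Given the coordinates of Theorem 2.4 and an oracle for the norm, it runs in polynomial time.*

For sample and aggregate, suppose that an estimator has error at most $r$ with probability $1-\alpha/200$. Run it on $n$ independent batches and apply Theorem 3.1 to the results. By the Chernoff bound, the private output has error at most $(2+\alpha)r$ with probability at least $1-2\beta$.

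## 3.1 From one large cluster to many small ones

To find a small cluster we need to pass a tight subset of the input to the aggregator. Taking the neighbors of a random input point would reveal that point. Instead we choose among *all* subsets $U$ that fit in a ball of radius $r$, with probability proportional to $\lambda^{|U|}$ for a small $\lambda$.

This family of subsets is closed under deletion. So each individual has little effect on which of the others are chosen, and is itself chosen with probability at most $\lambda$. On the other hand, a cluster of size $t$ contributes total weight $(1+\lambda)^t$, which forces $U$ to be large. We aggregate $U$, delete the points near the result, and repeat. As in the private set cover algorithm of Gupta et al. [14], the privacy cost does not grow with the number of repetitions.

**Theorem 3.2** (Heavy balls). *Fix any norm on $\mathbb R^d$ and a radius $r>0$. There is an $(\epsilon,\delta)$-differentially private algorithm that outputs a list $Y$ of at most $n$ points. With probability at least $1-\beta$, for every $c$ such that $B(c,r)$ holds at least*
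$$t_0=O\big(\sqrt d\,\Lambda^{9/2}/\epsilon\big)$$
*input points, some $y\in Y$ satisfies $\|y-c\|\le5r$.*

**Theorem 3.3** (1-cluster). *Fix any norm on $\mathbb R^d$ and a domain $X$ of aspect ratio $\Gamma$. Suppose that $t\ge\frac C\epsilon\big(\sqrt d\,\Lambda^{9/2}+\ln\ln(4\Gamma)\big)$. There is an $(\epsilon,\delta)$-differentially private algorithm that solves $(X,n,t)$ with error probability $\beta$, with $w=12$, and with*
$$\Delta=O\Big(\tfrac1\epsilon\big(\ln(n/\beta)+\ln\ln(4\Gamma)\big)\Big).$$

We do not know whether Theorem 3.2 can be achieved in polynomial time for every norm. Nor do we know whether Theorem 3.1 has an analogue in all metric spaces of doubling dimension $d$.

# 4 Averaging – the centralized setting

## 4.1 Minimizing over an arbitrary convex set

Talwar, Thakurta and Zhang [24] bounded the error of private convex optimization in terms of Gaussian width, under a smoothness assumption on the loss or a strong convexity assumption on a regularizer. We need such a bound with no assumption. We get it by using the Gaussian smoothing of Abernethy et al. [1] as the regularizer.

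---

**Algorithm `Minimize`**

**Input:** A compact convex set $Q\subset\mathbb R^d$, a privacy parameter $\kappa$, and convex functions $f_1,\dots,f_n$ on $\mathbb R^d$, one per individual, that are 1-Lipschitz with respect to $|\cdot|$.

1. Let $T=\lceil n^2\kappa\rceil$, $\sigma^2=2T/(n^2\kappa)$ and $\eta=\sqrt{T(1+\sigma^2)/2}$.
2. Let $h(\theta)=\max_{y\in Q}\langle\theta,y\rangle$ and $\Phi(\theta)=\mathbb E\,h(\theta+\eta G)$. Set $\theta_1=0$.
3. For $s=1,\dots,T$: let $y_s=\nabla\Phi(\theta_s)$, let $g_s$ be the average over $j$ of a subgradient of $f_j$ at $y_s$, and set $\theta_{s+1}=\theta_s-g_s+\sigma G_s$.
4. Return $\frac1T\sum_sy_s$.

---

**Lemma 4.1.** *`Minimize` is $\kappa$-zCDP. Let $F=\frac1n\sum_jf_j$ and $\omega=\mathbb E\,h(G)$. The output $y$ lies in $Q$, and*
$$\mathbb E\,F(y)\le\min_QF+\frac{3\omega}{n\sqrt\kappa}.$$

*Proof.* Each $g_s$ has sensitivity $2/n$, so the total privacy parameter is $2T/(n^2\sigma^2)=\kappa$.

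The function $h$ is convex and Lipschitz, and $\nabla h\in Q$ almost everywhere. Hence $\Phi$ is smooth and convex, and $\nabla\Phi\in Q$. Gaussian integration by parts gives
$$\operatorname{tr}\nabla^2\Phi(\theta)=\frac1\eta\,\mathbb E\big\langle G,\nabla h(\theta+\eta G)\big\rangle\le\frac\omega\eta .$$
The Hessian is positive semidefinite, so its operator norm is also at most $\omega/\eta$. For $|g|\le1$, Taylor's theorem and the heat equation now give, respectively,
$$\Phi(\theta-g)\le\Phi(\theta)-\langle\nabla\Phi(\theta),g\rangle+\frac\omega{2\eta},\qquad\mathbb E\,\Phi(\theta+\sigma G)\le\Phi(\theta)+\frac{\sigma^2\omega}{2\eta}.$$
Summing over the steps and using $\Phi(0)=\eta\omega$,
$$\mathbb E\,\Phi(\theta_{T+1})\le\eta\omega-\mathbb E\sum_s\langle g_s,y_s\rangle+\frac{T(1+\sigma^2)\omega}{2\eta}.$$
Let $y^*$ minimize $F$ on $Q$. We have $\Phi(\theta)\ge\langle\theta,y^*\rangle$ for all $\theta$, and $\mathbb E\,\theta_{T+1}=-\mathbb E\sum_sg_s$. Therefore, by convexity,
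$$\mathbb E\,F(y)-F(y^*)\le\frac1T\,\mathbb E\sum_s\langle g_s,y_s-y^*\rangle\le\omega\sqrt{\frac{2(1+\sigma^2)}T}.$$
Since $\sigma^2\ge2$, the right side is at most $\omega\sqrt{3\sigma^2/T}=\sqrt6\,\omega/(n\sqrt\kappa)$. $\square$

## 4.2 Algorithm `Average`

The function $N$ in (2) is a norm, and $N(v)\le\min\{\|v\|,|v|\}$. In particular, $y\mapsto N(x-y)$ is convex and 1-Lipschitz with respect to $|\cdot|$.

---

**Algorithm `Average`**

**Input:** A public ball $B(u,\rho)$, points $x_1,\dots,x_n\in B(u,\rho)$, and parameters $\kappa,\beta$.

1. Let $Q=B(u,2\rho)$, $f_j(y)=N(x_j-y)$ and $J=\lceil\log_2(3/\beta)\rceil$. Run `Minimize` $J$ times, each with parameter $\kappa/(3J)$.
2. Estimate $F=\frac1n\sum_jf_j$ at each of the $J$ outputs, using the Gaussian mechanism with parameter $\kappa/(3J)$. Let $y$ be the output with the smallest estimate.
3. For each $j$, let $z_j$ attain the minimum in (2) for $v=x_j-y$.
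4. Return $y+\frac1n\sum_jz_j$ plus Gaussian noise, calibrated to parameter $\kappa/3$.

   % On $Q$ we have $0\le f_j\le3\rho$, and $|z_j|\le f_j(y)$. So Steps 2 and 4 have sensitivities $3\rho/n$ and $6\rho/n$.

---

**Lemma 4.2.** *`Average` is $\kappa$-zCDP. Let $\bar x=\frac1n\sum_jx_j$. With probability at least $1-\beta$, its output $a$ satisfies*
$$\|a-\bar x\|\le\min_{c\in\mathbb R^d}\frac1n\sum_j\|x_j-c\|+\frac{C\rho W\ln(2/\beta)}{n\sqrt\kappa}.$$

*Proof.* Privacy follows by composition. For utility, let $D$ denote the minimum in the statement. It is attained in $Q$, because a point outside $Q$ is farther from every $x_j$ than $u$ is. As $N\le\|\cdot\|$, we get $\min_QF\le D$.

The Gaussian width of $Q$ is $\omega=2\rho\,\mathbb E\|G\|_*\le2\rho W$. By Lemma 4.1 and Markov's inequality, each run in Step 1 has value at most $\min_QF+O(\rho W\sqrt J/(n\sqrt\kappa))$ with probability at least $1/2$. So some run does, except with probability $\beta/3$. Except with probability $\beta/3$, all of the estimates in Step 2 have error $O(\rho J/(n\sqrt\kappa))$. When both events hold,
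$$F(y)\le D+O\big(\rho WJ/(n\sqrt\kappa)\big).$$
By the triangle inequality and the choice of the $z_j$,
$$\Big\|y+\frac1n\sum_jz_j-\bar x\Big\|\le\frac1n\sum_j\|x_j-y-z_j\|\le F(y).$$
Finally, by (1), the noise in Step 4 has norm $O(\rho W\sqrt J/(n\sqrt\kappa))$, except with probability $\beta/3$. $\square$

## 4.3 Algorithm `Aggregate`

It remains to find a public ball to start from. We get a crude one axis by axis, as in [20, 21], and shrink it repeatedly, as in [4].

---

**Algorithm `Aggregate`**

**Input:** Points $x_1,\dots,x_n\in\mathbb R^d$, a radius $r$, and parameters $\alpha,\beta,\epsilon,\delta$.

1. Divide each axis into intervals of length $4Wr$. On each axis, choose an interval using the stability based histogram, with failure probability $\beta/(2d)$ and with total privacy cost $(\epsilon/2,\delta/2)$. Let $u_1$ be the vector of their midpoints, using 0 on any axis where no interval is returned.
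2. Let $\rho_1=9W^2\sqrt d\,r$ and $\rho_{l+1}=3r+\rho_l/8$. Let $L$ be the first index with $\rho_L\le4r$. Let $\kappa=\epsilon^2/(25\ln(2/\delta))$.
3. For $l=1,\dots,L$: form a copy of the input in which every point outside $B(u_l,\rho_l)$ is replaced by $u_l$. Run `Average` on this copy and this ball, with parameters $\kappa/L$ and $\beta/(2L)$. Call the result $u_{l+1}$.
4. Return $u_{L+1}$.

---

*Proof of Theorem 3.1.* Step 3 is $\kappa$-zCDP on all inputs, and hence $(\epsilon/2,\delta/2)$-private. Together with Step 1 this gives $(\epsilon,\delta)$-privacy.

Call the points in $B(c,r)$ *inliers*. By (1), on each axis the inliers are within $2Wr$ of $c$, so some interval holds at least $n/3$ points. Our bound on $n$ allows Theorem 2.3(2) to be applied on all $d$ axes under advanced composition. Thus, with probability $1-\beta/2$, every chosen interval holds $n/12$ points, and so contains an inlier. Then $|u_1-c|\le4W\sqrt d\,r$, and (1) gives $B(c,r)\subseteq B(u_1,\rho_1)$.

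Suppose now that $B(c,r)\subseteq B(u_l,\rho_l)$. No inlier is replaced in round $l$. So the average distance of the copied points from $c$ is at most $r+\alpha\rho_l/50$. This quantity bounds both the distance of their mean from $c$ and the minimum in Lemma 4.2.

We have $L=O(\ln(2d))$. Hence the last term in Lemma 4.2 is $O(\rho_l\sqrt d\,\Lambda^{5/2}/(\epsilon n))$, which is at most $\alpha\rho_l/16$. Except with probability $\beta/(2L)$, we conclude that
$$\|u_{l+1}-c\|\le2r+\frac{\alpha\rho_l}{25}+\frac{\alpha\rho_l}{16}\le2r+\frac{\alpha\rho_l}8.$$
This implies $B(c,r)\subseteq B(u_{l+1},\rho_{l+1})$, so the induction continues. For $l=L$ it gives $\|u_{L+1}-c\|\le(2+\alpha)r$.

As for running time, linear optimization over $K$, the computation of $z_j$, and the computation of subgradients of $N$ are convex programs. The vector $\nabla\Phi$ is an average of linear optimizers, and can be estimated by sampling. Inverse polynomial accuracy suffices for all of them. Privacy does not depend on this accuracy, since it uses only the stated bounds on each individual's contribution, which can be enforced by clipping. $\square$

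# 5 Locating a small cluster – the centralized setting

Assume that $n\ge2$, and let $\delta_0=\beta\delta/(100n)$. Let $m=O(\sqrt d\,\Lambda^{5/2})$ be a number of points that suffices in Theorem 3.1 for $\alpha=1$, privacy $(1,\delta_0)$ and failure probability $\delta_0$. We take $m\ge\ln(1/\delta_0)$.

Call a set of indices $U\subseteq[n]$ *tight* if the points $\{x_j:j\in U\}$ fit in a ball of radius $r$. For a tight set $U$, define the subroutine $\mathcal B(U)$ as follows. If $|U|<m$ or $|U|+\mathrm{Lap}(1)<2m$, it returns $\bot$. Otherwise it runs `Aggregate`, with the parameters above, on the first $m$ points of $U$.

**Observation 5.1.**

1. *If the points of $U$ lie in $B(c,r)$, then with probability at least $1-\delta_0$ the outcome of $\mathcal B(U)$ is either $\bot$ or within $3r$ of $c$.*
2. *If $U\cup\{i\}$ is tight, then $\Pr[\mathcal B(U\cup\{i\})\in E]\le e^2\Pr[\mathcal B(U)\in E]+\delta_0$ for every event $E$.*

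*Proof.* The first item is Theorem 3.1. For the second, suppose that $|U|\ge m$. The two inputs to `Aggregate` differ in at most one point, and their order plays no role, so composition applies. If $|U|<m$, then $\mathcal B(U)=\bot$, and $\mathcal B(U\cup\{i\})\ne\bot$ with probability at most $e^{-m}\le\delta_0$. $\square$

---

**Algorithm `HeavyBalls`**

**Input:** Database $S=(x_1,\dots,x_n)$, a radius $r$, and parameters $\beta,\epsilon,\delta$.

**Tool used:** The subroutine $\mathcal B$.

1. Set $A=[n]$, $Y=\emptyset$ and $\lambda=\epsilon/(8\ln(4/\delta))$.
2. Repeat at most $n$ times:

   (a) Sample a tight set $U\subseteq A$ with probability proportional to $\lambda^{|U|}$. The empty set counts as tight.

   (b) Let $y=\mathcal B(U)$. If $y=\bot$, go to Step 3.

   (c) Add $y$ to $Y$. Remove from $A$ every $j$ with $\|x_j-y\|\le4r$.
3. Return $Y$.

---

**Lemma 5.2.** *`HeavyBalls` is $(\epsilon,\delta)$-differentially private.*

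*Proof.* Fix $S$ and an index $i$. Let $P_1$ be the distribution of the sequence of outcomes of $\mathcal B$. Let $P_0$ be this distribution when $i$ is left out of $A$ in Step 1. We show that each of $P_0,P_1$ is at most $e^{\epsilon/2}$ times the other, plus $\delta/4$, on every event. Since $P_0$ does not depend on $x_i$, the lemma follows by applying this twice.

Call an outcome *final* if it is $\bot$ or lies within $4r$ of $x_i$. The set $A$ is determined by $S$ and the previous outcomes. So after the first final outcome the two executions behave identically.

Fix a history with no final outcome, so that $i\in A$. Let $U'$ be sampled as in Step 2(a) from $A\setminus\{i\}$. Let $\mu$ be the distribution of $\mathcal B(U')$, which is the next outcome under $P_0$. Let $p>0$ be the probability that $U'\cup\{i\}$ is tight. Conditioned on this event, let $\mu^0$ and $\mu^+$ be the distributions of $\mathcal B(U')$ and $\mathcal B(U'\cup\{i\})$. Note that $p\mu^0\le\mu$.

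Subsets of tight sets are tight. Hence the next outcome under $P_1$ has distribution
$$\nu=\frac{\mu+\lambda p\,\mu^+}{1+\lambda p}.\tag{3}$$
By Observation 5.1(1), applied with a ball that holds $U'\cup\{i\}$, both $\mu^0$ and $\mu^+$ give mass at least $1-\delta_0$ to final outcomes.

*Bounding $P_1$.* By Observation 5.1(2), after discarding mass $\delta_0$ from $\mu^+$ we have $\mu^+\le e^2\mu^0$. After discarding another $\delta_0$, it is supported on final outcomes. So by (3), after discarding mass at most $2\delta_0$ from $\nu$, we have $\nu\le\mu$ on non-final outcomes and $\nu\le(1+e^2\lambda)\mu$ on final ones. The extra factor arises at most once in an execution. Hence, for every event $E$,
$$P_1(E)\le(1+e^2\lambda)P_0(E)+2n\delta_0\le e^{\epsilon/2}P_0(E)+\delta/4.$$

*Bounding $P_0$.* By (3), $\mu\le e^{\lambda p}\nu$. So the likelihood ratio of $P_0$ to $P_1$ is at most $\exp(\lambda\sum_sp_s)$, where $s$ runs over the iterations up to and including the first final one. Let $q_s$ be the conditional probability under $P_0$ that iteration $s$ is final. Then $q_s\ge(1-\delta_0)p_s\ge p_s/2$.

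Since $(1-q)e^q\le1$, the process
$$\mathbf 1[\text{no final outcome in the first }s\text{ iterations}]\cdot e^{q_1+\dots+q_s}$$
is a nonnegative supermartingale under $P_0$ that starts at 1. With probability at least $1-\delta/4$ it stays below $4/\delta$, and then $\sum_sq_s\le1+\ln(4/\delta)$. In this case the likelihood ratio is at most $\exp\big(2\lambda(1+\ln(4/\delta))\big)\le e^{\epsilon/2}$. $\square$

We turn to utility. Let $t_0=\lceil8m\ln(n+1)/\lambda\rceil=O(\sqrt d\,\Lambda^{9/2}/\epsilon)$.

**Lemma 5.3.** *With probability at least $1-\beta$, when `HeavyBalls` stops, no ball of radius $r$ holds $t_0$ points indexed by $A$.*

*Proof.* Consider an iteration in which such a ball exists. All subsets of its points are tight, so the total weight in Step 2(a) is at least
$$(1+\lambda)^{t_0}\ge e^{\lambda t_0/2}\ge(n+1)^{4m}.$$
The sets with fewer than $3m$ elements have total weight at most $(n+1)^{3m}$. So $|U|\ge3m$ except with probability $e^{-m}$. In that case $\mathcal B(U)\neq\bot$ except with probability $e^{-m}$. Also, in any iteration, except with probability $\delta_0$, an outcome other than $\bot$ is within $4r$ of all the points of $U$, and these are then removed.

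All of these events hold together with probability at least $1-3n\delta_0\ge1-\beta$. Then the algorithm either stops on $\bot$ when no such ball is left, or runs for $n$ iterations and empties $A$. $\square$

*Proof of Theorem 3.2.* Privacy is Lemma 5.2. If $B(c,r)$ holds $t_0$ input points, then by Lemma 5.3 one of them was removed. That point is within $4r$ of some $y\in Y$, so $\|y-c\|\le5r$. $\square$

*Proof of Theorem 3.3.* We use three steps, each with a third of the budgets $\epsilon$ and $\beta$. Let $r_0$ be $1/20$ of the smallest nonzero distance in $X$. Consider the $O(\ln(4\Gamma))$ radii $r_0,2r_0,4r_0,\dots$, up to the first that exceeds the diameter of $X$. Let $q(r)$ be the largest number of input points in a ball of radius $r$. This query has sensitivity 1.

First, run `AboveThreshold` on these queries with threshold $t-E$, where $E=O(\frac1\epsilon(\ln\ln(4\Gamma)+\ln\frac2\beta))$ is its error bound. It returns a radius $r\le\max\{r_0,2r_{opt}\}$ with $q(r)\ge t-2E$. Second, run `HeavyBalls` with radius $r$. By our assumption on $t$, Theorem 3.2 applies to a ball attaining $q(r)$, so some $y\in Y$ has at least $t-2E$ input points in $B(y,6r)$. Third, choose $y\in Y$ by the exponential mechanism, scored by the number of input points in $B(y,6r)$. This loses another $O(\frac1\epsilon\ln\frac n\beta)$ points.

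If $r>r_0$, return $B(y,6r)$, whose radius is at most $12r_{opt}$. If $r=r_0$, this ball contains at most one point of $X$, and we return that point with radius 0. $\square$

# 6 Averaging – the distributed setting

In the local model each user holds one point, and the messages sent by each user must together be $(\epsilon,\delta)$-differentially private. We allow interaction.

**Theorem 6.1.** *Fix any norm on $\mathbb R^d$, radii $r\le R$, and $0<\alpha\le1$. Let $L=\lceil\log_2(4R/r)\rceil$ and suppose that*
$$n\ge\frac{C\,d\ln(2d)\,L\ln^2(2L/\beta)\ln(2/\delta)}{\alpha^2\epsilon^2}.$$
*There is an $(\epsilon,\delta)$-locally private protocol with the guarantee of Theorem 3.1 for all balls $B(c,r)\subseteq B(0,R)$.*

*Proof.* Run `Aggregate` without Step 1, starting from $u_1=0$ and $\rho_1=R$, for $L$ rounds. Then $\rho_L\le4r$. Use $\kappa/n$ in place of $\kappa$.

Every access to the data averages one bounded vector or number per user and adds noise $N(0,\sigma^2I)$. Instead, let each user add $N(0,n\sigma^2I)$ to her own contribution and send the result. The average has the same distribution as before. For one user, the sensitivity is $n$ times larger and so is the variance. Her zCDP parameter is therefore $n$ times the centralized one, which is $\kappa$ in total.

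The last term in Lemma 4.2 becomes $O\big(\rho_lW\ln(2L/\beta)\sqrt{L/(n\kappa)}\big)\le\alpha\rho_l/16$. The rest of the proof of Theorem 3.1 is unchanged. $\square$

# 7 Application to $k$-median and $k$-means clustering

For $z\in\{1,2\}$ and a set of centers $Z$, let $\mathrm{cost}(S,Z)=\sum_{x\in S}\min_{c\in Z}\|x-c\|^z$. Let $\mathrm{OPT}$ be the least cost of $k$ centers in $\mathbb R^d$. Like Kaplan and Stemmer [18], we first find a short list of candidate centers and then choose from it.

**Theorem 7.1.** *Fix any norm on $\mathbb R^d$. There is an $(\epsilon,\delta)$-differentially private algorithm that, given $n$ points in the unit ball, returns with probability at least $1-\beta$ a set $Z$ of at most $k$ centers with*
$$\mathrm{cost}(S,Z)\le11^z\cdot\mathrm{OPT}+O\big(k\sqrt d\,\Lambda^{11/2}/\epsilon\big).$$

*Proof.* Let $L=\lceil\log_2n\rceil+1$. For each radius $r\in\{1,\frac12,\dots,2^{1-L}\}$, run `HeavyBalls` with parameters $\frac\epsilon{2L},\frac\delta L,\frac\beta{2L}$. The threshold in Theorem 3.2 is then $t_0=O(\sqrt d\,\Lambda^{11/2}/\epsilon)$. Let $Y$ consist of the origin and all returned points of norm at most 7. Choose $Z\in Y^k$ by the exponential mechanism with parameter $\epsilon/2$. The cost has sensitivity at most $8^z$, and $|Y|\le nL+1$, so this step loses $O(k\Lambda/\epsilon)$.

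It remains to replace each optimal center $c$ by a point of $Y$. Suppose first that $B(c,1)$ holds fewer than $t_0$ input points. Replace $c$ by the origin. Points outside $B(c,1)$ only get closer to their center, and the others cost at most $t_0$ in total.

Otherwise, let $r$ be the smallest radius on our list for which $B(c,r)$ holds $t_0$ input points. Then $\|c\|\le2$, so some $y\in Y$ has $\|y-c\|\le5r$. Replace $c$ by $y$. A point $x$ with $\|x-c\|>r/2$ satisfies $\|x-y\|\le11\|x-c\|$. Every other point is within $6r$ of $y$. If $r/2$ is on our list, there are fewer than $t_0$ such points. If not, then $r\le1/n$, and such points cost $O(1)$ over all of the centers together.

The resulting centers have cost at most $11^z\cdot\mathrm{OPT}+O(kt_0)$. $\square$

# 8 Lower bounds

## 8.1 Every norm needs $\sqrt d$ points

The next theorem applies both to aggregation and to 1-cluster with $t=n$ and $\Delta<t$. Its proof is a Gaussian fingerprinting argument [6, 10]. Theorem 2.4 is what turns accuracy in the given norm into Euclidean correlation.

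**Theorem 8.1.** *Fix any norm on $\mathbb R^d$, where $d$ exceeds a universal constant. Let $w\ge1$, $r>0$ and $\delta\le\epsilon/\sqrt d$. Suppose that an $(\epsilon,\delta)$-differentially private algorithm, whenever its $n$ input points lie in a ball of radius $r$, returns with probability $0.99$ a point within $wr$ of one of them. Then*
$$n\sqrt{\ln(2n)}=\Omega\left(\frac{\sqrt d}{w\,\epsilon\ln(2d)}\right).$$

*Proof.* By scaling, assume that $r=5W\sqrt{\ln(200n)}$. Put $R=(w+1)r$ and $\tau=2000RW/d$. Let $c=\tau G_0$ and $x_j=c+G_j$, and let $y$ be the output. Let $\hat y$ be the point of $B(y,R)$ of least Euclidean length. Set $\varphi=\hat y$ if $|\hat y|\le M:=2\tau\sqrt d$, and $\varphi=0$ otherwise. Then $\varphi$ is a private function of the data.

With probability at least $0.96$, all of the following hold: every $\|G_j\|$ with $j\ge1$ is at most $r$, the algorithm succeeds, $|G_0|^2\in[0.9d,1.1d]$, and $\|G_0\|_*\le100W$. In this case $c\in B(y,R)$. Hence $|\hat y|\le|c|\le M$ and $\|\varphi-c\|\le2R$, so
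$$\langle\varphi,c\rangle\ge|c|^2-2R\|c\|_*\ge0.8\,\tau^2d.$$
By Cauchy–Schwarz, the complementary event contributes at most $M\cdot\tau\sqrt d\cdot\sqrt{0.04}=0.4\,\tau^2d$ in absolute value to $\mathbb E\langle\varphi,c\rangle$. Thus $\mathbb E\langle\varphi,c\rangle\ge\tau^2d/3$.

The centered Gaussian vector $\sum_{j\ge1}G_j-c/\tau^2$ is uncorrelated with every $x_j$, so it is independent of $\varphi$. It follows that
$$\sum_{j=1}^n\mathbb E\langle\varphi,G_j\rangle=\mathbb E\langle\varphi,c\rangle/\tau^2\ge d/3.\tag{4}$$

Now fix $j$, and let $\varphi'$ be computed with $x_j$ replaced by 0. It is independent of $G_j$. So the positive and negative parts of $\langle\varphi',G_j\rangle$ have the same expectation, which is at most $M/2$. Given all of the Gaussians, both $\langle\varphi,G_j\rangle$ and $\langle\varphi',G_j\rangle$ are at most $M|G_j|$ in absolute value. Applying privacy to the positive and negative parts separately, we get
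$$\mathbb E\langle\varphi,G_j\rangle\le(e^\epsilon-e^{-\epsilon})M/2+2\delta M\sqrt d\le4\epsilon M.$$
Together with (4) this gives $n\ge\sqrt d/(24\epsilon\tau)$. Finally, $\tau=O(w\ln(2d)\sqrt{\ln(2n)})$. $\square$

## 8.2 The factor 2 is a threshold

**Theorem 8.2.** *For every $1\le\gamma<2$ there are $b,\beta_0>0$ such that, for all large $d$, some norm on $\mathbb R^d$ has the following property. No $(1,1/d)$-differentially private algorithm on $n\le bd$ points can, for every $c$ and every input contained in $B(c,1)$, return a point within $\gamma$ of $c$ with probability $1-\beta_0$.*

*Proof.* Let $\theta=2-\gamma$ and $\xi=\beta_0=\theta/100$.

*A code.* Let $\ell=\lfloor\xi^2d/4\rfloor$, and choose $a_1,\dots,a_d\in\mathbb F_2^\ell$ uniformly and independently. Let $V\subset\{\pm1\}^d$ consist of the vectors $\big((-1)^{\langle s,a_k\rangle}\big)_{k\le d}$ for $s\in\mathbb F_2^\ell$. By Hoeffding's inequality and a union bound, with high probability $|V|=2^\ell$ and $|\langle v,v'\rangle|\le\xi d$ for all distinct $v,v'\in V$.

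Choose $b\le\xi/10$ so small that $[d]$ has at most $2^{\ell/2}$ subsets of size at most $bd+1$. A fixed nonempty set of the $a_k$ sums to zero with probability $2^{-\ell}$. So with high probability any $\lfloor bd\rfloor+1$ of them are linearly independent, and the corresponding coordinates of a uniform $v\in V$ are independent uniform signs. Fix a code with both properties.

*The norm.* Let $K$ be the convex hull of the *generators*
$$\pm d\,e_k\quad\text{and}\quad\pm(2v-d\,v_ke_k),\qquad k\in[d],\ v\in V.$$
Let $\psi_v(x)=\langle v,x\rangle/d$. We have $\psi_v(2v-d\,v_ke_k)=1$, and $|\psi_v|\le1+2\xi$ on all other generators. Hence $|\psi_v(x)|\le(1+2\xi)\|x\|$ for all $x$.

*The input.* Choose $v\in V$ and distinct indices $k_1,\dots,k_n\in[d]$ uniformly, and let $x_j=d\,v_{k_j}e_{k_j}$. These points lie in $B(2v,1)$ and in $B(0,1)$, so $\|2v\|\le2$.

Suppose that the algorithm exists. Let $y$ be its output, replaced by 0 if its norm exceeds 4. On success, $\|y-2v\|\le\gamma$, so $\psi_v(y)\ge2-\gamma(1+2\xi)\ge\theta-4\xi$. In all cases $|\psi_v(y)|\le5$. Therefore
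$$\mathbb E\,\psi_v(y)\ge\theta-4\xi-6\beta_0=0.9\,\theta.\tag{5}$$

Write $y/4$ as a convex combination of generators, and sample a generator $g$ accordingly. This is post-processing. We can write $g=\sigma d\,e_k+2\sigma'v'$ with $\sigma\in\{\pm1\}$, $\sigma'\in\{0,\pm1\}$ and $v'\in V$. Then
$$\psi_v(g)\le\sigma v_k+2\xi+2\cdot\mathbf 1[v'=v].$$
Given the input, $v$ is uniform over $2^{\ell-n}$ codewords, so $\Pr[v'=v]\le2^{n-\ell}\le2^{-\ell/2}$. Also, given the input, each coordinate of $v$ outside $\{k_1,\dots,k_n\}$ is a uniform sign. So $\mathbb E[\sigma v_k]\le\sum_j\Pr[k=k_j]$.

If $x_j$ is replaced by 0, then the output is independent of $k_j$ given $v$ and the other indices, and $k_j$ is uniform over $d-n+1$ values. By privacy, $\Pr[k=k_j]\le e/(d-n)+1/d$. Summing over $j$ gives $\mathbb E[\sigma v_k]\le\xi/2$. For large $d$ we conclude that
$$\mathbb E\,\psi_v(y)=4\,\mathbb E\,\psi_v(g)\le12\xi=0.12\,\theta,$$
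which contradicts (5). $\square$
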